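# Regular black holes with flat rotation curves in Verlinde's emergent gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the relation between baryonic and apparent dark matter in Verlinde's emergent gravity (VEG) allows a regular black hole. Bounded curvature forces the baryonic mass to vanish at least as fast as $r^4$ at the center, and none of the four charged models proposed so far is in fact regular. Reducing Verlinde's relation to a linear equation, we characterize all VEG geometries with continuous density. We then construct, in closed form, a regular VEG black hole from any sufficiently smooth non-increasing density profile with mass below an optimal bound. These solutions have positive baryonic density, are causally geodesically complete, satisfy the weak energy condition everywhere, and have asymptotically flat rotation curves with $v^4=a_MM$. They include Bardeen, Hayward and T-duality type solutions, and an analytic charged family that obeys the dominant energy condition everywhere. A further family also has zero inner surface gravity and a mass-independent curvature bound. Finally, we add a cosmological constant and rotation.

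## I. Introduction

Gravitational-wave detections and horizon-scale images have made black holes a testing ground for theories of gravity. One such theory is Verlinde's emergent gravity [1], in which the effects attributed to dark matter are an elastic response of the dark-energy medium to baryons. Liu and Prokopec [2] obtained the corresponding metric of a star. Jusufi [3] proposed four families of charged regular black holes in VEG, and the phenomenology of such metrics was studied in Ref. [4]. He also noticed that the Bardeen and Hayward profiles become singular once apparent dark matter is included.

In general relativity much more is known. There are regular black holes that obey the dominant energy condition (DEC) [5], and inner-extremal ones, whose inner horizon has zero surface gravity [6]. Inner extremality has recently been combined with a nearly mass-independent curvature maximum, at the cost of the null energy condition (NEC) [7], and with the DEC in two-scale nonlinear electrodynamics [8]. A black hole with a regular horizon and a Tully–Fisher rotation curve was given in Ref. [9]. These geometries were not required to satisfy Verlinde's relation.

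Our goal is to solve the regularity problem in VEG. We show that only the neutral Minkowski-core metric of Ref. [3] is regular, that it violates the NEC, and that no metric of the form used there has an asymptotically flat rotation curve. We then construct solutions free of all three defects. The main idea is to prescribe the total mass function and solve Verlinde's relation for the baryons. To our knowledge, this gives the first charged regular black holes in VEG, and the first regular ones that satisfy the NEC.

Section II gives the regularity conditions and Section III the new solutions. Section IV adds a cosmological constant, Section V proves the energy conditions, and Section VI treats rotation. We conclude in Section VII.

## II. Regularity conditions in VEG

We set $G=c=1$. The apparent dark mass $M_D\ge0$ and the baryonic mass $M_B$ are related by [1]

$$\int_0^r\frac{M_D(u)^2}{u^2}\,du=a_M\,r\,M_B(r),\tag{1}$$

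where $a_M=a_0/6$ and $a_0$ is the cosmological acceleration scale. As in Ref. [3], we assume that Eq. (1) holds at every radius and that both masses source the Einstein equations. Thus

$$ds^2=-e^{2\psi(r)}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},\qquad m=M_B+M_D.\tag{2}$$

Equation (1) does not fix the radial pressure, so $\psi$ must be chosen separately. The choice in Ref. [3] is $\psi=0$.

We write $\rho=m'/4\pi r^2$, and similarly $\rho_B$ and $\rho_D$. With $w=M_D/r$, Eq. (1) gives

$$w^2=a_M(rM_B)'.\tag{3}$$

For either sign of $f$, the Kretschmann scalar is a sum of squares,

$$K=\left[f''+3f'\psi'+2f(\psi''+\psi'^2)\right]^2+\frac{2(f'+2f\psi')^2}{r^2}+\frac{2f'^2}{r^2}+\frac{16m^2}{r^6}.\tag{4}$$

### A. Behavior at the center

**Proposition 1.** *(a) For any $\psi$, if $K\le K_0$ on $(0,r]$, then*

$$0\le M_B(r)\le\frac{K_0r^4}{80a_M}.\tag{5}$$

*(b) For $\psi=0$, $K$ is bounded near $r=0$ if and only if $w=O(r^2)$ and $w''=O(1)$.*

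*(c) If $m(0)=0$ and $\rho\to\rho_c$ as $r\to0$, then*

$$\rho_B=\frac{16\pi\rho_c^2}{45a_M}\,r+o(r).\tag{6}$$

*Proof.* (a) Equation (1) gives $M_B\ge0$, so $M_D^2\le m^2\le K_0r^6/16$ by Eq. (4). Inserting this in Eq. (1) gives Eq. (5).

(b) By Eq. (4), $K$ is bounded exactly when $1-f=O(r^2)$, $f'=O(r)$ and $f''=O(1)$. Either side of the claimed equivalence implies $w=O(r^2)$, so we may assume it. Put $U=rM_B$, so that $f=1-2U/r^2-2w$ and $U'=w^2/a_M$. Then $U=O(r^5)$ and $(U/r^2)'=O(r^2)$. Hence $1-f=O(r^2)$, and $f'=O(r)$ is equivalent to $w'=O(r)$. In that case $U''=O(r^3)$ and $(U/r^2)''=O(r)$, so $f''$ is bounded exactly when $w''$ is. Finally, $w=O(r^2)$ and $w''=O(1)$ together imply $w'=O(r)$.

(c) As in (a), $M_B=O(r^4)$, so $w=4\pi\rho_cr^2/3+o(r^2)$. Equation (1) gives $M_B=(4\pi\rho_c/3)^2r^4/(5a_M)+o(r^4)$. Substituting in $rM_B'=w^2/a_M-M_B$ gives Eq. (6). ∎

The central density of a regular solution is therefore entirely apparent dark matter. The singular behavior $\rho_D\propto r^{-1/2}$ inside a uniform star [2] is an example of what happens otherwise.

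For $\psi=0$ the NEC is equivalent to $\rho'\le0$ (Section V), so a nontrivial solution obeying it has $\rho_c>0$. By Eq. (6), $\rho_B$ must then have a conical zero at the center. No baryonic density that is differentiable there can produce such a solution.

#### Special case: the models of Ref. [3]

Let $M,l_0>0$.

* **Minkowski core and Frolov type.** Both profiles are positive multiples of $2Mr-Q^2$. For $Q\ne0$ they are negative near the center, which contradicts Eq. (1). Equation (3) then makes the metric complex at arbitrarily small radii.
* **T-duality.** Here $M_B\simeq Mr^3/l_0^3$ for every $Q$. This violates Eq. (5), as do the Bardeen and Hayward profiles.
* **Simpson–Visser type.** The spheres have area $4\pi(r^2+l_0^2)$, but $K\ge f''^2$ still holds. One has $rM_B=(2Ml_0-Q^2)r^2/(2l_0^2)+O(r^4)$, and $rM_B\simeq Mr^4/(2l_0^3)$ when $Q^2=2Ml_0$. Hence $w$ is imaginary or behaves as $r^{1/2}$ or $r^{3/2}$. Since $M_B/r$ is smooth, either $f$ is complex or $f''$ diverges.

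In the real singular cases, $r$ is an affine parameter on radial light rays, so they do reach the singularity. Only the neutral Minkowski core survives. It has $\rho_c=0$ and so violates the NEC, a known feature of such cores [10].

### B. The baryonic mass of a given geometry

Let $m=4\pi\int_0^r\rho\,u^2du$, with $\rho$ continuous on $[0,\infty)$. Then $q=(rm)'/(a_Mr^3)$ is also continuous there. Define

$$\chi=\sum_{n\ge0}\chi_n,\qquad\chi_0=1,\qquad\chi_{n+1}(r)=\frac13\int_0^r\Big(1-\frac{u^3}{r^3}\Big)q(u)\chi_n(u)\,du.\tag{7}$$

The series converges locally uniformly, because $|\chi_n|\le(\frac13\int_0^r|q|)^n/n!$.

**Proposition 2.** *The function $m$ can be split as $M_B+M_D$, with Eq. (1) satisfied and $M_D\ge0$, if and only if $\chi'\ge0$. This is always the case when $\rho\ge0$. The splitting is unique:*

$$M_D=a_Mr^3\frac{\chi'}{\chi},\qquad M_B=m-M_D.\tag{8}$$

*Proof.* The series (7) is the unique solution of the Volterra equation equivalent to

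$$a_M(r^4\chi')'=(rm)'\chi,\qquad\chi(0)=1,\qquad\lim_{r\to0}r^4\chi'=0.\tag{9}$$

In terms of $z=rM_D$, Eq. (1) is the Riccati problem

$$z'=(rm)'-\frac{z^2}{a_Mr^4},\qquad z(0)=0.\tag{10}$$

If $\chi'\ge0$, then $\chi\ge1$, and the standard substitution $z=a_Mr^4\chi'/\chi$ gives a non-negative solution.

Conversely, a non-negative solution obeys $z\le rm=O(r^4)$. The function $\exp\int_0^rz\,du/(a_Mu^4)$ is then well defined and non-decreasing. It solves Eq. (9), so it equals $\chi$.

If $\rho\ge0$, then $q\ge0$ and every $\chi_n$ is non-negative and non-decreasing. ∎

For a physical solution the two densities should also be positive.

**Proposition 3.** *Let $\rho$ be positive and $C^1$ on $[0,\infty)$.*

*(a) One has $\rho_B>0$ for all $r>0$ if*

$$m'^2+a_M(rm'-m)>0\quad\text{for all }r>0.\tag{11}$$

*(b) One has $\rho_D>0$ if $(r^6\rho)'\ge0$, that is, if $rm''+4m'\ge0$.*

*Proof.* By Eq. (6), both densities are positive for small $r>0$. Equation (1) then gives $M_B>0$ for all $r>0$.

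(a) At a first zero of $M_B'$ we would have $M_B''\le0$. There $w^2=a_MM_B>0$, so $a_Mm=w^2+a_Mrw$. Condition (11) becomes $m'^2+a_Mrm'>w^2+a_Mrw$, whence $m'>w$. Differentiating Eq. (3) now gives $a_Mr^2M_B''=2w(m'-w)>0$, a contradiction.

(b) At a first zero of $M_D'$ we would have $M_D''\le0$. Differentiating $M_D^2=a_Mr^2(rM_B)'$ at that point gives $r^2M_D''=2M_B+r(rm''+4m')>0$, a contradiction. ∎

## III. Regular BH solutions in VEG

We call $\rho_0(r)\ge0$ a *seed* if it is non-increasing, analytic for $r>0$ and $C^2$ as a function on $\mathbb R^3$, with $r\rho_0'$ bounded and total mass $0<M<1/(4a_M)$. Put

$$m_0=4\pi\int_0^r\rho_0u^2du,\qquad A=\frac{2m_0}{r},\qquad\epsilon=\sqrt{a_MM},\qquad\xi=2\epsilon<1.$$

In general relativity, $f=1-A$ with $\psi=0$ is a regular geometry obeying the weak energy condition (WEC). It obeys the DEC exactly when $(r^4\rho_0)'\ge0$. Monotonicity of $\rho_0$ gives

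$$2m_0'-rm_0''\ge0,\qquad rm_0'\le3m_0,\qquad A\le\min\Big\{\frac{2M}{r},\frac{8\pi}{3}\rho_0(0)r^2\Big\}.\tag{12}$$

Choose two lengths $l$ and $L$ such that

$$A'\ge0\ \text{ on }(0,l],\qquad L\ge\max\Big\{l,\ 10M,\ l^2\sqrt{80\pi\rho_0(0)/3}\Big\}.\tag{13}$$

Every sufficiently small $l$ qualifies. Our solution is the metric (2) with

$$\boxed{\;f=1-\frac{2m_0(r)}{r}-\frac{\xi r^2}{r^2+l^2},\qquad e^{2\psi}=\Big(1+\frac{r^2}{L^2}\Big)^{\xi/2}.\;}\tag{14}$$

We allow $L=\infty$, which gives $\psi=0$ and is exactly the setting of Ref. [3]. The last term of $f$ is a smoothed global-monopole term [11], and $\psi$ is the logarithmic potential of galactic dynamics [12]. At large $r$, infinite and finite $L$ reproduce the two stellar exteriors of Ref. [2], without their cosmological term.

**Theorem.** *For every seed, the metric (14) has the following properties.*

1. *It solves Eq. (1) exactly, with the masses (8). The baryonic density is positive for $r>0$, $M_B(\infty)=M$, and $|M_B-m_0|\le\xi r$. If $(r^6\rho_0)'\ge0$, then $\rho_D>0$ as well.*
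2. *It is $C^2$ at the center, and analytic if $\rho_0$ is analytic in $r^2$. With a numerical constant $C$,*
$$K\le C\varrho^2,\qquad\varrho=\rho_0(0)+\sup|r\rho_0'|+l^{-2}.\tag{15}$$
3. *It has an extension in which all timelike and null geodesics are complete.*
4. *For finite $L$, the speed of circular orbits obeys $v^4\to a_MM$ as $r\to\infty$.*
5. *It satisfies the WEC everywhere, and the DEC everywhere if $(r^4\rho_0)'\ge0$.*

Since $f<1-A$ for $r>0$, and $f$ is positive near $0$ and $\infty$, the solution is a black hole whenever the seed is. We prove parts 1–4 here and part 5 in Section V.

*Proof of 1.* Let $y=r^2/(r^2+l^2)$ and $h=ry$, so that $m=m_0+\epsilon h$. From $ry'=2y(1-y)$ we get

$$h'=y(3-2y),\qquad2h'-rh''=2y^2(5-4y),\qquad2h'+rh''=2y\,[1+(1-y)(5-4y)].\tag{16}$$

In particular $\rho>0$, so Proposition 2 applies. Using $m'\ge\epsilon h'$,

$$m'^2+a_M(rm'-m)\ge a_M\left[Mh'^2+rm_0'-m_0\right]+a_M\epsilon r^2y'.$$

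For $r\le l$ the bracket is non-negative because $rm_0'-m_0=r^2A'/2\ge0$. For $r\ge l$ it is non-negative because $h'-1=(2y-1)(1-y)\ge0$ and $m_0\le M$. The last term is positive, so Proposition 3(a) gives $\rho_B>0$. The claim on $\rho_D$ follows from Proposition 3(b), since $rh''+4h'>0$.

Equation (3) now gives $w^2\ge a_MM_B$, and hence

$$M_B+r\sqrt{a_MM_B}\le m\le M+r\sqrt{a_MM}.$$

Thus $M_B\le M$, so $w=(m-M_B)/r\to\epsilon$. By Eq. (1), $M_B\to\epsilon^2/a_M=M$.

Next, Eq. (12) gives $(rm)'\le4M+2\epsilon r$. Equation (10) with $z=r^2w$ then yields

$$r^2w'\le4M-\frac{w^2}{a_M}+2r(\epsilon-w).$$

The right side is negative at $w=2\epsilon$, and $w(0)=0$, so $0\le w<\xi$. Therefore $|M_B-m_0|=r|\epsilon y-w|\le\xi r$.

*Proof of 2.* Near the center, the spatial metric in Cartesian coordinates is

$$d\mathbf r^2+\frac{1-f}{r^2f}(\mathbf r\cdot d\mathbf r)^2,\qquad\frac{1-f}{r^2}=8\pi\int_0^1\rho(ur)u^2du.$$

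It is therefore as smooth as $\rho_0$, and so is $g_{tt}$.

The quantities $2m/r^3$, $f'/r=2m/r^3-8\pi\rho$ and $f''=-4m/r^3-8\pi r\rho'$ are bounded by numerical multiples of $\varrho$. So is $f/(r^2+L^2)$, because $L\ge l$. Each of $\psi'/r$, $|\psi''|$ and $\psi'^2$ is at most $1/(r^2+L^2)$. Equation (4) now gives Eq. (15).

*Proof of 3.* By analyticity $f$ has finitely many zeros. With $d\bar r=e^\psi dr$ and $F=e^{2\psi}f$, the $(t,r)$ part of the metric is $-Fdt^2+d\bar r^2/F$. We use Walker's extension of such metrics [13]. Each block on which $f\ne0$ is continued across each bounding zero by the two Eddington–Finkelstein charts, with $t_\pm=t\pm\int e^{-\psi}dr/f$. At a simple zero it is also continued by a Kruskal chart. We include $r=0$ as an ordinary center.

A causal geodesic with energy $E$ and angular momentum $J$ obeys

$$\dot t=\frac{Ee^{-2\psi}}{f},\qquad\dot r^2=E^2e^{-2\psi}-fV,\qquad V=\delta+\frac{J^2}{r^2},\tag{17}$$

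with $\delta=1$ (timelike) or $\delta=0$ (null). Since $f$ is bounded, and positive near the center, $\dot r$ is bounded. At a finite endpoint of the affine parameter, $r$ therefore has a finite limit $r_*$. The geodesic can be continued if, in some chart, its position converges and its velocity stays bounded. There are four cases.

* **$f(r_*)\ne0$.** Both $\dot t$ and $\dot r^2+J^2/r^2$ are bounded. The chart (2) works, in Cartesian form if $r_*=0$.
* **$f(r_*)=0$ and $E\ne0$.** Then $\dot r$ has a nonzero limit, so the final segment lies in one block. For one choice of sign, $\dot t_\pm=e^{-\psi}V/(Ee^{-\psi}\mp\dot r)$ is bounded.
* **$f(r_*)=0$, $E=0$ and $V\ne0$.** No segment lies in the horizon, whose only causal directions are its generators. Near a multiple zero $|\dot r|\le\text{const}\,|r-r_*|$, so such a zero is not reached at finite parameter. At a simple zero, $\ddot r=-(fV)'/2$ has a nonzero limit, so the final segment lies in one block at constant $t$. The Kruskal coordinates are then smooth multiples of $|r-r_*|^{1/2}$, whose derivative is bounded by Eq. (17).
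* **$f(r_*)=0$ and $E=V=0$.** The geodesic is a horizon generator. An affine parameter is a Kruskal coordinate at a simple zero, and $t_\pm$ at a multiple zero. Each ranges over $\mathbb R$.

*Proof of 4.* The orbital speed measured by a static observer is

$$v^2=r\,\partial_r\ln\sqrt{-g_{tt}}=\frac{\epsilon r^2}{r^2+L^2}+\frac{rf'}{2f}.\tag{18}$$

By Eq. (12), $f\to1-\xi$ and $rf'\to0$. Hence $v^2\to\sqrt{a_MM}$, which is the baryonic Tully–Fisher relation. ∎

Two features of the theorem cannot be avoided. First, any solution with $\rho_B\ge0$ has $f\le1-2\sqrt{a_MM_B}$, so a positive limit of $f$ at infinity requires $M<1/(4a_M)$. Second, if $\psi=0$, a positive limit of $v^2=rf'/2f$ would make $f$ unbounded, contradicting $f\le1$. A flat rotation curve thus requires a nonconstant $\psi$.

The extra force associated with $\psi$ conflicts with planetary precession if it acts at all radii [2]. In Eq. (14) it is suppressed by $r^2/L^2$ for $r\ll L$, and $L$ may be arbitrarily large.

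### A. Model 1 (Algebraic charged core)

Let $R=\sqrt{r^2+l^2}$ and $x=l/R\in(0,1]$. Take

$$A=\frac{2M}{l}B,\qquad B=x(1-x)(1-\beta x),\qquad\beta=\frac{Q^2}{2Ml}-1\in\Big[-1,\frac57\Big].\tag{19}$$

Then $m_0=M-Q^2/2r+O(r^{-2})$, so $Q$ is a charge in the same effective sense as in Ref. [3]. Equation (14) becomes

$$f=1-\frac{2Mr^2}{R^3}+\frac{Q^2(R-l)}{R^3}-\frac{\xi r^2}{R^2}.\tag{20}$$

With $p=1+\beta+(2-\beta)x-3\beta x^2$, the seed density is given by

$$4\pi\rho_0=\frac{M}{l^3}\,\frac{x^4p}{1+x},\qquad4\pi r^4\rho_0=Ml\,(1-x^2)(1-x)p.\tag{21}$$

It is analytic in $r^2$. It is also affine in $\beta$, so monotonicity need only be checked at the endpoints. For $\beta=-1$, $x^4p/(1+x)=3x^5$. For $\beta=5/7$,

$$\frac{d}{dx}\frac{x^4p}{1+x}=\frac{3x^3(1-x)(16+43x+25x^2)}{7(1+x)^2}\ge0.$$

Thus $\rho_0$ is a seed throughout the range.

For $1/2\le\beta\le5/7$ we also have

$$\frac{d}{dx}[(1-x)p]=1-2\beta-4(1+\beta)x+9\beta x^2\le0,$$

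so $(r^4\rho_0)'\ge0$. The weaker condition $(r^6\rho_0)'\ge0$ holds at $\beta=-1$ and $\beta=5/7$, and hence for every $\beta$.

It remains to check Eq. (13). The derivative $B_x=1-2(1+\beta)x+3\beta x^2$ is negative on $[1/\sqrt2,1]$ for both endpoint values of $\beta$, so $A'>0$ on $(0,l]$. Since $\rho_0(0)\le3M/(4\pi l^3)$, every $L\ge10M$ is admissible when $l\le5M$.

The function $f$ is a polynomial of degree at most three in $x$, and is positive at $x=0$ and $x=1$. At $x=1/2$ one has $A=(2-\beta)M/(4l)$. Hence there are exactly two horizons, both simple, whenever $4l\le(2-\beta)M$.

In particular, take $l=Q^2/(3M)$, that is, $\beta=1/2$. *For every $M<1/(4a_M)$ and $0<Q^2\le9M^2/8$, Eq. (20) with $10M\le L<\infty$ is an analytic, causally geodesically complete VEG black hole. It has $\rho_B,\rho_D>0$ for $r>0$, obeys the DEC everywhere, and satisfies the Tully–Fisher relation.*

#### Special case: Bardeen type solution in VEG

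For $Q=0$ the seed is Bardeen's [14], and

$$f=1-\frac{2Mr^2}{(r^2+l^2)^{3/2}}-\frac{\xi r^2}{r^2+l^2}.\tag{22}$$

Unlike its counterpart in Ref. [3], this solution is regular. It obeys the WEC everywhere.

### B. Model 2 (T-duality and Hayward type)

The charged T-duality profile [15] has

$$8\pi\rho_0=\frac{6M_0l^2}{R^5}+\frac{Q^2r^2}{R^6},\qquad M=M_0+\frac{3\pi Q^2}{32l}.\tag{23}$$

The derivative of $8\pi\rho_0$ with respect to $r^2$ is $[Q^2(l^2-2r^2)-15M_0l^2R]/R^8$. Thus $\rho_0$ is a seed for $Q^2\le15M_0l$. On $(0,l]$ the Bardeen part of $A$ increases and the charged part of $m_0$ is convex, so $A'>0$ there.

The Hayward profile [16] has $4\pi\rho_0=3Ml^3/(r^3+l^3)^2$, and $A'>0$ for $r^3<2l^3$. It gives

$$f=1-\frac{2Mr^2}{r^3+l^3}-\frac{\xi r^2}{r^2+l^2}.\tag{24}$$

In both cases $r^6\rho_0$ increases. The theorem therefore gives regular, causally complete solutions with positive densities that obey the WEC.

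### C. Model 3 (Inner-extremal core)

A triple zero of $f$ at the inner horizon was proposed in Ref. [6] to remove exponential mass inflation. We obtain one from a seed with two length scales, a feature shared with Ref. [8].

Fix $\beta\in[-1,5/7)$ and regard $B$ as a function of $s=r^2/l^2$. Then

$$B_s(0)=\frac{1-\beta}{2}>0,\qquad B_{ss}=\frac{x^5}{4}\left[3-8(1+\beta)x+15\beta x^2\right].$$

The bracket equals $3$ at $x=0$ and $7\beta-5<0$ at $x=1$, so it has exactly one zero in between, and this zero is simple. Hence $B_s$ falls to a negative minimum at some $s_0$, with $B_{sss}(s_0)>0$, and then rises to zero. In particular $B$ has a single maximum, at some $s_1$.

Consider $f=1-W$, where

$$W=\lambda B(s)+\mu\,\frac{B(\eta s)}{\eta}+\frac{\xi s}{1+s},\qquad\frac{2M}{l}=\lambda+\mu\eta^{-3/2}.\tag{25}$$

For $\lambda,\mu>0$ and $0<\eta\le1$, this is Eq. (14) for a sum of two seeds of Model 1, with lengths $l$ and $l/\sqrt\eta$. The monotonicity conditions checked there are preserved under sums.

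For the moment treat $\xi$ as independent of $M$. At $\eta=\xi=0$, $W$ extends smoothly to $W_0=\lambda B+\mu B_s(0)s$. Choose the positive values

$$\lambda_0=\frac1{B(s_0)-s_0B_s(s_0)},\qquad\mu_0=-\frac{\lambda_0B_s(s_0)}{B_s(0)}.$$

Then $W_0$ is strictly increasing, and $W_0-1$ has a triple zero at $s_0$. The Jacobian determinant of $(W,W_s,W_{ss})$ with respect to $(\lambda,\mu,s)$ at this point is $B_s(0)B_{sss}(s_0)\ne0$. By the implicit function theorem, the triple zero persists for all small $(\eta,\xi)$, with $\lambda$ and $\mu$ depending continuously on them.

To find the other zeros, fix $S>s_0$ with $\mu_0B_s(0)S>1$, and take $\eta$ and $\xi$ small.

* On $[0,S]$, $W$ is $C^3$-close to $W_0$. Any zero of $W-1$ is then near $s_0$, where $W_{sss}>0$. By Rolle's theorem the triple zero is the only one.
* On $[S,s_1/\eta]$, one has $W\ge\mu B(\eta S)/\eta>1$.
* For $s\ge s_1/\eta$, the second term of $W$ is non-increasing. The other two sum to $\lambda B+\xi(1-x^2)$, whose $x$-derivative is close to $\lambda_0$ because $x$ is small. Thus $W_s<0$. Since $W\to\xi<1$, there is exactly one zero here, and it is simple.

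As $\eta\to0$, the ratio $M/l$ in Eq. (25) takes every sufficiently large value, uniformly in small $\xi$. We may therefore prescribe $M$, set $\xi=2\sqrt{a_MM}$, and solve for $\eta$. By Eq. (21), the two seeds contribute to $\varrho$ in proportion to $\lambda/l^2$ and $\mu/l^2$. Hence $\varrho=O(l^{-2})$, and Eq. (13) holds for $L\ge10M$ once $M/l$ is large.

We have proved the following. *There are positive constants $c_1,c_2,c_3$, depending only on $\beta$, such that for all $c_1l\le M\le c_2/a_M$ there is a VEG black hole with the properties in the theorem, a simple outer horizon, a triple inner horizon and no other horizon. It has $K\le c_3/l^4$ independently of $M$. It is neutral for $\beta=-1$ and obeys the DEC for $1/2\le\beta<5/7$.*

## IV. Black holes in de Sitter space in VEG

As in Ref. [3], a cosmological constant $\Lambda>0$ is included by leaving Eq. (1) unchanged and setting

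$$f=1-\frac{2m_0(r)}{r}-\frac{\xi r^2}{r^2+l^2}-\frac{\Lambda r^2}{3}.\tag{26}$$

Part 1 of the theorem is unaffected, and part 2 holds with $\varrho$ replaced by $\varrho+\Lambda$. For $L=\infty$ the mixed stress tensor changes only by $-\Lambda\delta^\mu_\nu/8\pi$, which obeys the DEC, so part 5 also holds. We make no claim about the energy conditions when $\Lambda>0$ and $L$ is finite.

## V. Energy conditions

We now prove part 5 of the theorem, with $\Lambda=0$. Put $k=r\psi'$ and $\sigma=rk'+k^2$. For $T^\mu{}_\nu=\mathrm{diag}(-\rho,P_r,P_t,P_t)$ the Einstein equations give

$$8\pi r^2\rho=2m',\qquad8\pi r^2P_r=-2m'+2kf,\qquad8\pi r^2P_t=-rm''+\tfrac32krf'+f\sigma.\tag{27}$$

For $\psi=0$ these imply $\rho+P_t=-r\rho'/2$ and $\rho-P_t=(r^4\rho)'/(2r^3)$, as used above. For the solution (14),

$$0\le k=\frac{\epsilon r^2}{r^2+L^2}\le\epsilon y,\qquad0\le\sigma=k\,\frac{2L^2+\epsilon r^2}{r^2+L^2}\le2k.\tag{28}$$

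The energy density and radial pressure are $(\mathcal E,\mathcal P)=(\rho,P_r)$ where $f>0$. Where $f<0$, $r$ is the time coordinate and $(\mathcal E,\mathcal P)=(-P_r,-\rho)$. The WEC requires $\mathcal E$, $\mathcal E+\mathcal P$ and $\mathcal E+P_t$ to be non-negative. The DEC requires in addition $\mathcal E\ge\mathcal P$ and $\mathcal E\ge P_t$. Both conditions extend to the horizons by continuity.

*Radial conditions.* By Eq. (27), $\mathcal E\ge\rho>0$ in both regions. Since $m'\ge\epsilon y$ and $f\le1$,

$$8\pi r^2(\mathcal E+\mathcal P)=2k|f|\ge0,\qquad8\pi r^2(\mathcal E-\mathcal P)=4m'-2kf\ge2\epsilon y\ge0.$$

*Lower bound on $P_t$.* Equation (12) gives $rA'\le2A$, so $rf'\ge-2A-4\epsilon y(1-y)$. Also $f\ge-A$, because $\xi<1$. Using Eqs. (12), (16) and (28),

$$\begin{aligned}8\pi r^2(\rho+P_t)&=2m'-rm''+\tfrac32krf'+f\sigma\\&\ge2\epsilon y^2(5-4y)-6\epsilon^2y^2(1-y)-5kA\\&\ge2\epsilon y^2-5kA.\end{aligned}\tag{29}$$

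By Eqs. (12) and (13), for $r\ge l$ we have

$$5kA\le\frac{10\epsilon Mr}{r^2+L^2}\le\frac{5\epsilon M}{L}\le\frac\epsilon2\le2\epsilon y^2,$$

and for $r\le l$ we have

$$5kA\le\frac{40\pi\epsilon\rho_0(0)r^4}{3L^2}\le\frac{\epsilon r^4}{2l^4}\le2\epsilon y^2.$$

Hence $\mathcal E+P_t\ge\rho+P_t\ge0$, and the WEC holds everywhere.

*Upper bound on $P_t$.* Write

$$8\pi r^2(\mathcal E-P_t)=2m'+rm''-X,\qquad X=\tfrac32krf'+f\sigma-2k\max(-f,0),$$

and note that $rf'=1-f-2m'\le1-f$. For $0\le f\le1$ this gives $X\le\frac32k(1-f)+2kf\le2k$. For $f<0$ it gives $X\le\frac32k(1+|f|)-2k|f|\le2k$. By Eq. (16), $\epsilon(2h'+rh'')\ge2\epsilon y\ge2k$. Therefore

$$8\pi r^2(\mathcal E-P_t)\ge2m_0'+rm_0''=\frac{4\pi}{r}(r^4\rho_0)'.\tag{30}$$

The DEC thus holds whenever it holds for the seed. This completes the proof of the theorem. ∎

The strong energy condition cannot be added [17]. Indeed, Eq. (27) gives

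$$8\pi r^2e^\psi(\rho+P_r+2P_t)=\left[r^2e^{-\psi}(e^{2\psi}f)'\right]'.$$

If the left side were non-negative throughout the static region around a regular center, $e^{2\psi}f$ could not decrease there, and there would be no horizon.

## VI. Rotating black hole solutions in VEG

For $L=\infty$ and $\Lambda=0$, the algorithm of Azreg-Aïnou [18], also used in Ref. [3], gives

$$ds^2=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[a\,dt-(r^2+a^2)d\phi\right]^2,\tag{31}$$

with $\Sigma=r^2+a^2\cos^2\theta$ and

$$\Delta=r^2-2rm+a^2=r^2-2rm_0(r)-\frac{\xi r^4}{r^2+l^2}+a^2.\tag{32}$$

The Ricci scalar is $2(rm)''/\Sigma$. The T-duality, Bardeen and Hayward solutions of Ref. [3] have $m\propto r^{5/2}$ near $r=0$, so their Ricci scalar diverges as $r^{-1/2}$ in the equatorial plane.

Torres and Fayos [19] proved that, for $m\in C^3$, the algebraic curvature invariants of the metric (31) remain finite at the ring $\Sigma=0$ if and only if $m(0)=m'(0)=m''(0)=0$. Every solution (14) has $m\in C^3$ and $m=O(r^3)$. All three models therefore have rotating versions with finite curvature invariants on $r\ge0$. These are effective geometries, since Eq. (1) assumes spherical symmetry. We do not claim completeness or the energy conditions for them.

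## VII. Conclusions

Verlinde's relation requires the baryonic density to vanish at a regular center. When the total central density is nonzero, it vanishes linearly, with the slope given in Eq. (6). The standard regular profiles fail when used directly as $M_B$. The linear equation (9) supplies the corrected baryonic mass, which differs from the chosen seed by at most $\xi r$.

The resulting static black holes exist up to the optimal bound $M<1/(4a_M)$. They have bounded curvature, complete causal geodesics and positive baryonic density, and they obey the WEC. Explicit charged examples obey the DEC, and can also be inner-extremal with a mass-independent curvature bound. All of this holds already for $g_{tt}g_{rr}=-1$, and it continues to hold for a choice of radial pressure that gives the Tully–Fisher relation.

As in earlier work, we have assumed Eq. (1) in the strong-field region and have chosen the pressure rather than derived it from a microscopic theory. We have not proved dynamical stability, and inner-extremal horizons may still be unstable semiclassically [20]. These are the main questions left open.
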